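\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\alg}{\mathrm{A}}
\newcommand{\dual}{\mathrm{D}}

\title{Edge-weighted Online Matching with Three Lottery Tickets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    This article gives a short, self-contained proof that edge-weighted online bipartite matching with free disposal has a $0.514$-competitive online primal dual algorithm, which is the main theorem of \citet{Huang19}.
    Each online vertex greedily hands out three lottery tickets, and is matched to the owner of the ticket with the highest score.
    We first show that a single price per offline vertex, with a linear update rule, can replace the dual variables that earlier analyses keep at every weight-level.
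    We then obtain the required negative correlation by giving consecutive tickets of a vertex the scores $U$ and $1-U$.
    Every calculation can be checked by hand.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of edge-weighted online bipartite matching consists of a set $L$ of offline vertices, a set $R$ of online vertices, and a weight $w_{ij} \ge 0$ for each $i \in L$ and $j \in R$, where weight zero stands for a missing edge.
The instance is fixed in advance, but the algorithm initially knows only $L$.
In each round it sees the weights of one more vertex $j \in R$, and has to match $j$ at once or leave it unmatched.
Under \emph{free disposal}, an offline vertex can receive several edges, and contributes the largest of their weights to the objective.
An algorithm is $\Gamma$-competitive if its expected objective is always at least $\Gamma$ times the maximum weight of a matching.

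Greedy is $0.5$-competitive.
The optimal ratio is $1 - \frac{1}{e}$ in the unweighted and vertex-weighted cases \citep{KVV90, AGKM11}, and \citet{FKMMP09} attain this ratio with edge weights in the limit of large capacities.

\citet{Zad17} and \citet{HT19} develop the technique now called online correlated selection (OCS) in order to beat greedy.
\citet{Huang19} combines it with a dual variable for every offline vertex and every weight-level, following \citet{DHKMY16}, and states a ratio of $0.514$.%
\footnote{The argument there has a gap.
Its Lemma~10 fails on the pairs $\{x,y\}$, $\{x,z\}$, $\{x,y\}$: if the first round is a sender and the other two are receivers, then $x$ has equal outcomes in the last two rounds, rather than opposite ones.
The theorem itself follows from the later results cited here.}
The subsequent joint paper of \citet{FHTZ22} proves $0.5086$.
\citet{SA21} design a three-way OCS, which leads to ratios of up to $0.5132$.

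\citet{GHHNYZ21} exceed $0.514$, reaching $0.519$ with a relaxed two-way OCS and a refined reduction by weight-levels.
\citet{BC21} reach $0.5368$ with a six-way OCS, which rests on negative association and a coupling theorem for the increasing convex order.
Recently, \citet{HPYZ26} and \citet{FH26} obtain $0.556$ by tracking a measure on the states of the OCS at each weight-level, with numerical verification by computer.%
\footnote{A revision of the latter paper announces a ratio of $0.6$. We have not examined its proof, and our comparisons refer to the first version.}

This article aims at a simple proof of the following statement, and does not improve the best known ratio.

\begin{theorem}
    \label{thm:main}
    Edge-weighted online bipartite matching with free disposal admits an online primal dual algorithm with competitive ratio $0.514$.
\end{theorem}

The main simplification is in the accounting.
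The analyses above compare the primal and the dual one weight-level at a time.
They must therefore pay for a light edge that interrupts the correlation between two heavier ones, through prepayments, gap conditions, or invariants on the state of the OCS.
We instead pass to an idealized process and credit each offline vertex with only the \emph{last} edge it gets there.
This credit is linear in the weights, whatever their order.
With linear prices, both objectives become linear forms in the same nonnegative numbers, and it is enough to compare coefficients.
The second simplification is an OCS whose analysis comes down to the inequality $1-x-y \le (1-x)(1-y)$ and one integral.

Several ingredients are borrowed.
Choosing a vertex by weight minus price is the rule of \citet{FKMMP09}.
Choosing candidates deterministically, and then correlating consecutive appearances of a candidate, comes from \citet{Zad17}, \citet{HT19}, and \citet{FHTZ22}.
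Our OCS is closest to those of \citet{BC21} and \citet{HPYZ26}.
Like them, we give every offline vertex its own negatively correlated sequence of scores, and analyze it against independent rivals.
Our sequence is made of the antithetic pairs of \citet{HM56}.

Section~\ref{sec:prelim} states the guarantee of the OCS and recalls weak duality.
Section~\ref{sec:algorithm} gives the matching algorithm and its analysis.
Section~\ref{sec:OCS} constructs the OCS and completes the proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Online Correlated Selection}

In every round, three \emph{tickets} are issued to offline vertices, not necessarily distinct.
An OCS must immediately name one of the owners as the \emph{winner} of the round.

Each vertex numbers its own tickets $1, 2, \dots$ in order of issue.
At the start, it tosses an independent fair coin to choose its \emph{pairing}, which is one of the two partitions of the integers into consecutive \emph{pairs}:
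\[
    \dots, \{1,2\}, \{3,4\}, \dots
    \qquad \text{or} \qquad
    \dots, \{0,1\}, \{2,3\}, \dots
    ~.
\]

We will use the following guarantee, proved in Section~\ref{sec:OCS}.

\begin{lemma}
    \label{lem:OCS}
    There is an OCS with the following property.
    Fix the owners of all tickets, a vertex $i$, and a set $J$ of rounds, and condition on the pairings.
    Suppose that $i$ has $k$ tickets in the rounds of $J$, and that $c$ of its pairs lie entirely among these tickets.
    Then the probability that $i$ wins no round of $J$ is at most:
    \begin{equation}
        \label{eqn:OCS}
        \Big(\frac{2}{3}\Big)^k \Big(\frac{7}{8}\Big)^c
        ~.
    \end{equation}
\end{lemma}

\subsection{Online Primal Dual}

Write $\alg_i$ for the expected weight of the heaviest edge that $i$ receives, and $\alg = \sum_{i \in L} \alg_i$ for the expected objective.
An online primal dual algorithm \citep[see, e.g.,][]{BJN07, DJK13} also maintains variables $\alpha_i$ and $\beta_j$ for the dual of the matching linear program, with objective $\dual = \sum_{i \in L} \alpha_i + \sum_{j \in R} \beta_j$.

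\begin{lemma}
    \label{lem:primal-dual}
    An algorithm is $\Gamma$-competitive if it satisfies the following after every round:
    \begin{enumerate}
        \item (Dual Feasibility) $\alpha_i, \beta_j \ge 0$ and $\alpha_i + \beta_j \ge w_{ij}$ for all $i \in L$ and all arrived $j$.
        \item (Objectives) $\alg \ge \Gamma \cdot \dual$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Summing the first condition over the edges of any matching shows that its weight is at most $\dual$.
    Now apply the second condition.
\end{proof}

\section{Online Primal Dual Algorithm}
\label{sec:algorithm}

\subsection{Algorithm}

Add to $L$ a dummy vertex whose weights are all zero; matching to it means staying unmatched.
We call $\alpha_i$ the \emph{price} of $i$.
Each ticket of round $j$ goes to a vertex that maximizes $w_{ij} - \alpha_i$, and this maximum is the \emph{surplus} of the ticket.
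The price of a vertex is $a$ times the surplus of its latest ticket, plus $b$ times the total surplus of its earlier tickets, where:
\[
    a = 0.315 ~, \qquad b = 0.357 ~.
\]

Algorithm~\ref{alg:primal-dual} gives the details.
Its first two steps never look at the winners.
Hence the owners of the tickets, the surpluses, and the dual variables are determined by the instance, and Lemma~\ref{lem:OCS} applies.

\begin{algorithm}[ht]
    \caption{Matching with Three Tickets}
    \label{alg:primal-dual}
    \medskip
    \textbf{State variables:}
    \begin{itemize}
        \item The price $\alpha_i$ and the latest surplus $\ell_i$ of each $i \in L$, both initially $0$.
    \end{itemize}
    \textbf{When $j \in R$ arrives:}
    \begin{enumerate}
        \item Repeat three times:
        \begin{enumerate}
            \item Issue a ticket to a vertex $i$ that maximizes $u = w_{ij} - \alpha_i$ (ties by a fixed order).
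            \item Increase $\alpha_i$ by $a u + (b-a) \ell_i$, and then set $\ell_i = u$.
        \end{enumerate}
        \item Set $\beta_j$ to the average of the three surpluses.
        \item Pass the three tickets to the OCS, and match $j$ to the winner.
    \end{enumerate}
\end{algorithm}

\subsection{Online Primal Dual Analysis}

A prefix of an instance is again an instance, so we only need to verify the conditions of Lemma~\ref{lem:primal-dual} after the last round.

\subsubsection{Dual Feasibility}

\begin{lemma}
    \label{lem:feasibility}
    All surpluses are nonnegative, and the dual variables are feasible.
\end{lemma}

\begin{proof}
    By induction, the price of the dummy and the surpluses of its tickets are always $0$.
    Since the dummy is always an option, every surplus is nonnegative.
    Thus $\beta_j \ge 0$ and, because $b \ge a \ge 0$, prices never decrease.
    For any $i$, each surplus of round $j$ is at least $w_{ij}$ minus the price of $i$ at that moment, and so at least $w_{ij} - \alpha_i$ for the final $\alpha_i$.
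    The same holds for their average $\beta_j$.
\end{proof}

\subsubsection{Lower Bound by the Last Edge}

Fix a vertex $i$, and suppose it gets $n$ tickets.
Let $u_t$ be the surplus of its ticket $t$.
Let $v_t$ be the \emph{weight} of this ticket, that is, $w_{ij}$ for the round $j$ in which it is issued.
Define:
\begin{equation}
    \label{eqn:f}
    f_0 = 1 ~, \qquad f_1 = \frac{2}{3} ~, \qquad f_2 = \frac{5}{12} ~, \qquad f_{k+2} = \frac{7}{18} f_k \quad (k \ge 1)
    ~.
\end{equation}

\begin{lemma}
    \label{lem:last-edge}
    The expected contribution of $i$ satisfies:
    \[
        \alg_i \ge \sum_{k=0}^{n-1} \big( f_k - f_{k+1} \big) \, v_{n-k}
        ~.
    \]
\end{lemma}

\begin{proof}
    As a thought experiment, \emph{mark} some integers at random.
    Independently for each pair of $i$, mark neither member, only the first, only the second, or both, with probabilities $\frac{7}{18}$, $\frac{5}{18}$, $\frac{5}{18}$, and $\frac{1}{18}$.
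    One integer is unmarked with probability $\frac{2}{3}$, and a whole pair with probability $\frac{7}{18} = (\frac{2}{3})^2 \cdot \frac{7}{8}$.
    So, given the pairing, Eqn.~\eqref{eqn:OCS} is exactly the probability that a set of $k$ integers containing $c$ pairs has no mark.

    For any $w > 0$, apply Lemma~\ref{lem:OCS} to $J = \{ j : w_{ij} \ge w \}$.
    It says that $i$ is at least as likely to receive an edge of weight at least $w$ as it is to have a marked ticket of weight at least $w$.
    Integrating over $w$, we see that $\alg_i$ is at least the expected weight of the heaviest marked ticket.
    In particular, it is at least the expected weight of the last marked ticket.
    Both weights count as $0$ if no ticket is marked.

    Finally, averaged over the two pairings, $k$ consecutive integers have no mark with probability $f_k$.
    This is clear for $k \le 1$, and for $k = 2$ the probability is $\frac{1}{2} (\frac{4}{9} + \frac{7}{18}) = \frac{5}{12}$.
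    Appending the next two integers to a nonempty interval adds exactly one pair under either pairing, which gives the recurrence.
    Therefore, the last marked ticket is $n-k$ with probability $f_k - f_{k+1}$.
\end{proof}

\subsubsection{Comparing the Coefficients}

\begin{lemma}
    \label{lem:objectives}
    Algorithm~\ref{alg:primal-dual} satisfies $\alg \ge 0.514 \cdot \dual$.
\end{lemma}

\begin{proof}
    Every ticket contributes a third of its surplus to $\sum_j \beta_j$.
    Charging this amount to its owner gives $\dual = \sum_i \dual_i$, where $\dual_i = 0$ if $i$ has no tickets, and otherwise:
    \begin{equation}
        \label{eqn:dual}
        \dual_i = \alpha_i + \frac{1}{3} \sum_{t \le n} u_t = \Big( a + \frac{1}{3} \Big) u_n + \Big( b + \frac{1}{3} \Big) \sum_{t < n} u_t
        ~.
    \end{equation}

    The weight of a ticket is its surplus plus the price just before its issue.
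    With $u_0 = 0$, this reads:
    \[
        v_t = u_t + a u_{t-1} + b \sum_{s \le t-2} u_s
        ~.
    \]

    Substituting into Lemma~\ref{lem:last-edge} gives $\alg_i \ge \sum_{k=0}^{n-1} m_k u_{n-k}$, where $m_0 = \frac{1}{3}$ and, for $k \ge 1$:
    \[
        m_k = \big( f_k - f_{k+1} \big) + a \big( f_{k-1} - f_k \big) + b \big( 1 - f_{k-1} \big)
        ~.
    \]

    Since $f_3 = \frac{7}{27}$ and $f_4 = \frac{35}{216}$, the first three of these are:
    \begin{align*}
        m_1 & = \tfrac{1}{4} + \tfrac{1}{3} a = 0.355 ~, \\
        m_2 & = \tfrac{17}{108} + \tfrac{1}{4} a + \tfrac{1}{3} b = 0.35515\ldots ~, \\
        m_3 & = \tfrac{7}{72} + \tfrac{17}{108} a + \tfrac{7}{12} b = 0.35505\ldots ~.
    \end{align*}

    For $k \ge 2$, Eqn.~\eqref{eqn:f} gives $m_{k+2} = \frac{7}{18} m_k + \frac{11}{18} b$.
    As $b \ge 0.355$, it follows that $m_k \ge 0.355$ for all $k \ge 1$.
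    The surpluses are nonnegative, so:
    \begin{equation}
        \label{eqn:primal}
        \alg_i \ge \frac{1}{3} u_n + 0.355 \sum_{t < n} u_t
        ~.
    \end{equation}

    Now $0.514 \, (a + \frac{1}{3}) < 0.3333$ and $0.514 \, (b + \frac{1}{3}) < 0.3549$.
    Hence Eqn.~\eqref{eqn:dual} and \eqref{eqn:primal} give $\alg_i \ge 0.514 \cdot \dual_i$, and we sum over $i$.
\end{proof}

To see where the gain comes from, suppose that the marks were independent, so that $f_k = (\frac{2}{3})^k$.
Then $a = b = \frac{1}{3}$ would make every $m_k$ equal to $\frac{1}{3}$, for a ratio of $\frac{1}{2}$.
The pairs raise the probability that the last mark is on ticket $n-1$ from $\frac{2}{9}$ to $\frac{1}{4}$, but do nothing for ticket $n$.
This is why the price discounts the latest surplus.

\section{Antithetic Online Correlated Selection}
\label{sec:OCS}

\subsection{Algorithm}

A ticket is \emph{solo} if its owner has no other ticket in the same round.
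A pair is \emph{linked} if it consists of two solo tickets.
The OCS, defined in Algorithm~\ref{alg:OCS}, gives opposite scores to the tickets of a linked pair, and independent scores otherwise.

\begin{algorithm}[ht]
    \caption{Antithetic Online Correlated Selection}
    \label{alg:OCS}
    \medskip
    \textbf{Given the three tickets of a round:}
    \begin{enumerate}
        \item Give each ticket a score:
        \begin{enumerate}
            \item If it completes a linked pair whose first ticket has score $U$, its score is $1-U$.
            \item Otherwise, its score is a fresh uniform sample from $[0,1]$.
        \end{enumerate}
        \item The winner is the owner of the ticket with the highest score.
    \end{enumerate}
\end{algorithm}

The tickets of a linked pair lie in different rounds.
Thus the three scores of any one round are independent and uniform, and we may ignore ties.

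\subsection{Analysis: Proof of Lemma~\ref{lem:OCS}}

Let $S$ be the set of tickets of $i$ in the rounds of $J$, and let $F$ be the event that $i$ loses all rounds of $J$.

\paragraph{Unlinking the Rivals.}
Take a linked pair of a vertex other than $i$, with scores $U$ and $U' = 1-U$.
Condition on all other scores, which are independent of $U$.
The two tickets lie in different rounds, and raising a rival's score cannot turn a loss of $i$ into a win.
So $F$ is either impossible, or has the form $\{ U \ge x, \ U' \ge y \}$ for some $x, y \in [0,1]$.
In the latter case its probability is:
\[
    \max \{ 0, 1-x-y \} \le (1-x)(1-y)
    ~.
\]

The right-hand side is the probability we would get if $U'$ were a fresh sample.
Hence, replacing $U'$ by a fresh sample does not decrease $\Pr[F]$.
Doing so for one pair after another, we may assume that all tickets of the other vertices have fresh scores.

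\paragraph{Independent Groups.}
Two rounds of $J$ now depend on each other only if they contain a linked pair of $i$.
A round has at most one solo ticket of $i$, so $J$ splits into mutually independent groups of one or two rounds.
Vertex $i$ loses a whole group with the following probability:
\begin{itemize}
    \item \emph{One round, with one ticket of $i$:~} $\frac{2}{3}$.
    \item \emph{One round, with two tickets of $i$:~} $\frac{1}{3} \le \frac{49}{144} = (\frac{2}{3})^2 (\frac{7}{8})^2$.
    \item \emph{One round, with three tickets of $i$:~} $0$.
    \item \emph{Two rounds, with a linked pair of $i$:~}
        a score $x$ beats two rivals with probability $x^2$, so we get:
        \[
            \int_0^1 \big( 1 - x^2 \big) \big( 1 - (1-x)^2 \big) \, dx = \frac{11}{30} \le \Big(\frac{2}{3}\Big)^2 \cdot \frac{7}{8}
            ~.
        \]
\end{itemize}

Multiplying, we bound $\Pr[F]$ by a factor $\frac{2}{3}$ for every ticket in $S$, times a factor $\frac{7}{8}$ for every linked pair in $S$ and for every non-solo ticket in $S$.
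The $c$ pairs in $S$ are disjoint, and each is linked or contains a non-solo ticket.
So there are at least $c$ factors of $\frac{7}{8}$, which proves Eqn.~\eqref{eqn:OCS}.
\qed

\subsection{Application: Proof of Theorem~\ref{thm:main}}

Run Algorithm~\ref{alg:primal-dual} with Algorithm~\ref{alg:OCS} as its OCS.
Lemmas~\ref{lem:feasibility} and \ref{lem:objectives} are the two conditions of Lemma~\ref{lem:primal-dual} for $\Gamma = 0.514$.
\qed

\section{Conclusions}
\label{sec:conclusions}

This article obtains the ratio $0.514$ with an algorithm that stores a constant number of values per offline vertex, and makes $O(|L|)$ arithmetic operations per round.
Weight-levels appear only once, in the proof of Lemma~\ref{lem:last-edge}, and play no part in the algorithm or the dual.

The accounting of Section~\ref{sec:algorithm} uses little about the OCS.
It needs a random marking of the tickets such that, on every set of rounds, a win is at least as likely as a mark.
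It would be interesting to know whether linear prices and the last marked ticket also recover the larger ratios of \citet{BC21}, \citet{HPYZ26}, and \citet{FH26} from their selection rules.

\end{document}
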